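\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{assu}{Assumption}
\newtheorem{pb}{Problem}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Dbar}{\overline{D}}
\newcommand{\lb}{\mathsf{lb}}
\newcommand{\ub}{\mathsf{ub}}
\newcommand{\fmax}{f_{\mathsf{max}}}
\newcommand{\Aopt}{\overline{A}_{\pi^\star}}

\begin{document}

\title{A Short Proof of the Minimax Rate for Age Optimal Sampling Under Unknown Delay Statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sensor sends status updates through a channel whose random delay has an unknown distribution. Tang, Chen, Wang, Yang and Tassiulas proposed a Robbins-Monro rule for choosing the sampling times. Their main result concerns bounded delay with no limit on the sampling frequency: the average Age of Information (AoI) tends to the optimum almost surely, the gap after $K$ samples is $\mathcal{O}(\ln K/K)$, and no causal policy has a better worst-case order. We give a short, self-contained proof of all three statements. It rests on one pathwise identity, obtained by completing a square. The almost sure convergence needs no differential equation, and the lower bound follows from an explicit family of delay distributions and Laplace's rule of succession. We also show that when the sampling frequency is limited, the rule meets the limit on every sample path.
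\end{abstract}

\section{Introduction}

A remote controller needs recent information about the process it controls. The Age of Information (AoI) measures this by the time since the newest delivered sample was taken \cite{kaul}. Over a channel with random delay, sampling as soon as the channel is free need not minimize the AoI \cite{yates}. When the delay distribution is known, Sun \emph{et al.} \cite{sun} showed that the sensor should wait until the age reaches a threshold.

When the distribution is unknown, the threshold has to be learned. Tang \emph{et al.} \cite{tang}, and independently Tsai and Wang \cite{tsai}, learn it by Robbins-Monro iterations \cite{rm}. The analysis in \cite{tang} applies the ordinary differential equation (ODE) method twice for almost sure convergence. For the converse, it solves a constrained functional optimization problem and applies Le Cam's two-point method twice. Later work on Wiener sources \cite{wiener} and unreliable channels \cite{he} also relies on the ODE and two-point methods. Inoue \emph{et al.} \cite{inoue} prove almost sure convergence of a different, gradient-based algorithm.

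This paper proves Theorems 2--5 of \cite{tang}, for the same algorithm, using only elementary probability. The argument has three parts:
\begin{itemize}
\item We write the excess AoI of any policy as a sum of nonnegative losses, a martingale and a bounded term (Lemma~\ref{lem:id}). This identity gives the optimal policy and is the starting point for both the upper and the lower bound. It replaces Lemmas 2--4 of \cite{tang}.

\item We obtain both almost sure limits from one short lemma on sequences with small steps (Theorem~\ref{thm:as}). The convergence rates hold with smaller constants than in \cite{tang} (Theorem~\ref{thm:rate}).

\item We exhibit a family of delay distributions in which a quadratic function of the optimal threshold is the bias of a coin. Both converse bounds then follow from one exact Bayes risk (Theorem~\ref{thm:converse}). This also avoids a step of \cite{tang} that is not justified as written (Remark~\ref{rem:gap}).
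\end{itemize}
A deterministic argument handles the sampling frequency constraint (Theorem~\ref{thm:freq}).

The closest earlier work besides \cite{tang} is Neely's analysis of renewal optimization \cite{neely}. It contains the same type of iteration, its almost sure convergence, and the mean-square recursion that \cite{tang} uses and that we keep. It also proves an $\Omega(\ln K/K)$ converse for another system by reduction to Bernoulli estimation, following \cite{neelyconv} and the nested-interval theorem of Hazan and Kale \cite{hk}. We borrow the idea of that reduction, but do not need the theorem. Averaging over a prior is a known route to logarithmic lower bounds: Vovk \cite{vovk} uses a beta prior, and Goldenshluger and Zeevi \cite{gz} use the van Trees inequality. Lemma~\ref{lem:squares} is Rajchman's device from the strong law of large numbers \cite[Sec.~5.1]{chung}, and deterministic bounds on virtual queues are standard \cite{neelybook}. Our contribution is the identity and the explicit family, which let these classical tools complete the proof.

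\section{Problem Formulation}

\subsection{System Model}
We use the model of \cite{sun,tang}. Sample $k$ is taken at time $S_k$, with $S_1=0$, and is delivered and acknowledged after a delay $D_k$. The sensor then waits for a time $W_k\ge0$ and takes the next sample. Thus cycle $k$ has length
\[
L_k:=S_{k+1}-S_k=D_k+W_k .
\]
We write $x_+=\max\{x,0\}$, $x_+^2=(x_+)^2$ and $[x]_a^b=\min\{b,\max\{x,a\}\}$.

\begin{assu}\label{assu}
The delays are i.i.d.\ copies of a random variable $D\in[0,B]$ with mean $\Dbar$. The sensor knows constants with $0<\Dbar_\lb\le\Dbar\le\Dbar_\ub$ and $\E[D^2]\le M_\ub$.
\end{assu}

Unlike \cite{tang}, we do not require $D$ to have a density.

\subsection{Age of Information}
The age $A(t)$ starts at $A(0)=0$, grows at unit rate, and drops to $D_k$ when sample $k$ is delivered. Put $L_0=0$. During cycle $k$, the age is $L_{k-1}+t-S_k$ before the delivery and $t-S_k$ after it. Hence
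\begin{equation}\label{eq:area}
X_k:=\int_{S_k}^{S_{k+1}}A(t)\,\mathrm{d}t=\tfrac12L_k^2+L_{k-1}D_k .
\end{equation}

\subsection{Optimization Problem Formulation}
A \emph{causal} policy chooses $W_k\in[0,W_\ub]$ as a measurable function of $D_1,\dots,D_k$ and a random seed independent of the delays. Let $\Pi$ be the set of these policies. As in \cite{tang}, the constant $W_\ub$ is large enough not to be binding.\footnote{In the notation of Section~\ref{sec:alg}, any $W_\ub\ge\max\{B,\gamma_\ub+(V+1)/(V\fmax)\}$ accommodates both the threshold policy $\pi^\star$ and the online algorithm; see Lemma~\ref{lem:root} and Appendix~\ref{pf:freq}.} For $\pi\in\Pi$, define
\[
\tilde A_K:=\frac{\E\big[\int_0^{S_{K+1}}A(t)\,\mathrm{d}t\big]}{\E[S_{K+1}]},
\qquad
\overline A_\pi:=\limsup_{K\to\infty}\tilde A_K .
\]

\begin{pb}
Minimize $\overline A_\pi$ over $\pi\in\Pi$, subject to $\liminf_{K\to\infty}\E[S_{K+1}]/K\ge1/\fmax$.
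\end{pb}

As in \cite{tang}, the results on optimality concern $\fmax=\infty$. A finite $\fmax$ enters only in the algorithm and in Theorem~\ref{thm:freq}.

\section{Problem Resolution}

\subsection{A Pathwise Reformulation}
For $\gamma\ge0$, define
\[
g(\gamma):=\tfrac12\big(\E[(D-\gamma)_+^2]-\gamma^2\big).
\]

\begin{lemma}\label{lem:root}
The function $g$ has a unique root $\gamma^\star$. It satisfies $\Dbar/2\le\gamma^\star\le\E[D^2]/(2\Dbar)\le B/2$, and
\begin{equation}\label{eq:drift}
(\gamma-\gamma^\star)\,g(\gamma)\le-\Dbar\,(\gamma-\gamma^\star)^2\qquad\text{for all }\gamma\ge0.
\end{equation}
\end{lemma}

Define the \emph{loss} of a policy in cycle $k$ by
\[
r_k:=(L_k-\gamma^\star)^2-(D_k-\gamma^\star)_+^2 .
\]

\begin{lemma}\label{lem:id}
For every $\pi\in\Pi$, there is a zero-mean martingale $N_K$ with uniformly bounded increments such that
\begin{equation}\label{eq:id}
\int_0^{S_{K+1}}A(t)\,\mathrm{d}t-(\gamma^\star+\Dbar)S_{K+1}=\frac12\sum_{k=1}^Kr_k+N_K-\Dbar L_K .
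\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $r_k\ge0$, and $r_k=(L_k-\gamma^\star)^2$ whenever $D_k\le\gamma^\star$;
\item[(ii)] $r_k\le(\gamma-\gamma^\star)^2$ whenever $L_k=\max\{D_k,\gamma\}$.
\end{itemize}
\end{lemma}

Both lemmas are proved in Appendix~\ref{pf:lemmas}. Taking expectations in \eqref{eq:id} gives
\begin{equation}\label{eq:gap}
\tilde A_K-(\gamma^\star+\Dbar)=\frac{\frac12\sum_{k=1}^K\E[r_k]-\Dbar\,\E[L_K]}{\E[S_{K+1}]} .
\end{equation}
Since $L_K$ is bounded and $\E[S_{K+1}]\ge K\Dbar$, part (i) shows that $\overline A_\pi\ge\gamma^\star+\Dbar$ for every $\pi\in\Pi$. For the threshold policy $\pi_\gamma$, defined by $L_k=\max\{D_k,\gamma\}$, part (ii) gives
\begin{equation}\label{eq:fixed}
\overline A_{\pi_\gamma}-(\gamma^\star+\Dbar)\le\frac{(\gamma-\gamma^\star)^2}{2\Dbar}.
\end{equation}
So $\pi^\star:=\pi_{\gamma^\star}$ is optimal when $\fmax=\infty$, and $\Aopt=\gamma^\star+\Dbar$. This recovers the threshold policy of \cite{sun}.

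\subsection{The Online Algorithm}\label{sec:alg}
The algorithm of \cite{tang} fixes a constant $V>0$ and the bounds
\[
\gamma_\lb=\frac{\Dbar_\lb}{2},\qquad
\gamma_\ub=\frac{\frac12M_\ub+\Dbar_\ub/\fmax+\frac12/\fmax^2}{\Dbar_\lb+1/\fmax}.
\]
It starts from $U_1=0$ and a random $\gamma_1\in[\gamma_\lb,\gamma_\ub]$ independent of the delays. In cycle $k$ it sets
\begin{subequations}
\begin{align}
W_k&=(\gamma_k+U_k/V-D_k)_+,\label{eq:wait}\\
\gamma_{k+1}&=[\gamma_k+\eta_kY_k]_{\gamma_\lb}^{\gamma_\ub},\qquad Y_k:=\tfrac12L_k^2-\gamma_kL_k,\label{eq:update}\\
U_{k+1}&=(U_k+1/\fmax-L_k)_+.\label{eq:debt}
\end{align}
\end{subequations}
The step sizes are $\eta_1=1/(2\Dbar_\lb)$ and $\eta_k=1/((k+2)\Dbar_\lb)$ for $k\ge2$.

When $\fmax=\infty$, we have $U_k=0$ and $L_k=\max\{D_k,\gamma_k\}$. In that case $\gamma_\ub=M_\ub/(2\Dbar_\lb)$, so $\gamma^\star\in[\gamma_\lb,\gamma_\ub]$ by Lemma~\ref{lem:root}.

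\subsection{Theoretic Analysis}

\begin{theorem}[{cf.\ \cite[Theorem 2]{tang}}]\label{thm:as}
Let $\fmax=\infty$. Under the online algorithm, with probability 1,
\[
\lim_{K\to\infty}\gamma_K=\gamma^\star
\qquad\text{and}\qquad
\lim_{K\to\infty}\frac{1}{S_{K+1}}\int_0^{S_{K+1}}A(t)\,\mathrm{d}t=\Aopt .
\]
\end{theorem}

The proof is in Appendix~\ref{pf:as}. It uses the next theorem, which is proved in Appendix~\ref{pf:rate}.

\begin{theorem}[{cf.\ \cite[Theorem 3]{tang}}]\label{thm:rate}
Let $\fmax=\infty$, $L_\ub:=B+\gamma_\ub$ and $C:=L_\ub^4/(4\Dbar_\lb^2)$. Under the online algorithm, for every $K\ge1$,
\begin{subequations}
\begin{align}
\E[(\gamma_K-\gamma^\star)^2]&\le\frac CK,\label{eq:mse}\\
\E\big[\overline A_{\pi_{\gamma_K}}\big]-\Aopt&\le\frac{C}{2\Dbar}\cdot\frac1K,\label{eq:last}\\
\tilde A_K-\Aopt&\le\frac{C}{2\Dbar}\cdot\frac{1+\ln K}{K}.\label{eq:regret}
\end{align}
\end{subequations}
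\end{theorem}

\begin{remark}
These bounds are smaller than those of \cite{tang} by factors of $4$, $8$ and $8$. The expectation in \eqref{eq:last} is over $\gamma_K$, as in the proof given there.
\end{remark}

For the converse, let $\gamma^\star_{\mathbb P}$ and $\pi^\star_{\mathbb P}$ be the optimal threshold and policy for the delay distribution $\mathbb P$. Let $\mathcal P_w(\delta)$ be the set of absolutely continuous distributions on $[0,B]$ whose waiting probability $\mathbb P(D\le\gamma^\star_{\mathbb P})$ is at least $\delta$.

\begin{theorem}[{cf.\ \cite[Theorem 4]{tang}}]\label{thm:converse}
There are constants $c>0$ and $K_0$, depending only on $B$ and $W_\ub$, such that for all $0<\delta\le1/2$,
\begin{subequations}
\begin{align}
\inf_{\hat\gamma}\sup_{\mathbb P\in\mathcal P_w(\delta)}\E\big[(\hat\gamma-\gamma^\star_{\mathbb P})^2\big]&\ge\frac ck
&&\text{for all }k\ge1,\label{eq:conv1}\\
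\inf_{\pi\in\Pi}\sup_{\mathbb P\in\mathcal P_w(\delta)}\big(\tilde A_K-\overline A_{\pi^\star_{\mathbb P}}\big)&\ge c\,\frac{\ln K}{K}
&&\text{for all }K\ge K_0.\label{eq:conv2}
\end{align}
\end{subequations}
Here $\hat\gamma$ ranges over all estimators, possibly randomized, based on $D_1,\dots,D_k$.
\end{theorem}

The proof is in Appendix~\ref{pf:converse}.

\begin{remark}
The statement in \cite{tang} allows $\delta$ up to about $0.161$ and has an extra factor $\delta$ in \eqref{eq:conv2}. Its formula for the waiting probability has $D\ge\gamma^\star_{\mathbb P}$, while its proof uses $D\le\gamma^\star_{\mathbb P}$. Our distributions give probability $1/2$ to each event, so both readings are covered. They also share the mean $3B/7$. Hence Theorem~\ref{thm:rate} holds uniformly over them, and its orders are minimax optimal even when the mean delay is known.
\end{remark}

\begin{remark}\label{rem:gap}
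The last step of the converse in \cite{tang} bounds the supremum of a sum over cycles from below by the sum of the suprema. The hard distribution there changes with the cycle, so this step needs a further argument. We average over one prior that serves for all cycles, and the issue does not arise.
\end{remark}

\begin{theorem}[{cf.\ \cite[Theorem 5]{tang}}]\label{thm:freq}
Let $\fmax<\infty$. For every sequence of nonnegative delays, the online algorithm satisfies
\[
S_{K+1}\ge\frac{K-V-1}{\fmax}\qquad\text{for all }K\ge1.
\]
In particular, $\liminf_{K\to\infty}\E[S_{K+1}]/K\ge1/\fmax$.
\end{theorem}

The proof is in Appendix~\ref{pf:freq}. It does not use Assumption~\ref{assu} on the delays, or the strict feasibility assumed in \cite{tang}.

\section{Conclusions}
Up to a martingale and a bounded term, the excess AoI in this model is a cumulative squared error in estimating one number, $\gamma^\star$. The Robbins-Monro rule makes the error in cycle $k$ of order $1/k$. On an explicit family of delay distributions, no policy does better on average. Summing over cycles gives the minimax rate $\ln K/K$. As in \cite{tang}, the guarantee for finite $\fmax$ concerns feasibility only.

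\appendices

\section{Proofs of Lemmas~\ref{lem:root} and~\ref{lem:id}}\label{pf:lemmas}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:root}]
We have $g(0)=\E[D^2]/2>0$ and
\[
g'(\gamma)=-\E[(D-\gamma)_+]-\gamma=-\E[\max\{D,\gamma\}]\le-\Dbar .
\]
This gives a unique root, the bound $\gamma^\star\le\E[D^2]/(2\Dbar)\le B/2$, and \eqref{eq:drift}. By Jensen's inequality,
$\gamma^\star=\E[(D-\gamma^\star)_+^2]^{1/2}\ge\Dbar-\gamma^\star$, so $\gamma^\star\ge\Dbar/2$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:id}]
Let $N_K:=\sum_{k=1}^K\Delta_k$, where
\[
\Delta_k:=\tfrac12\big((D_k-\gamma^\star)_+^2-(\gamma^\star)^2\big)+L_{k-1}(D_k-\Dbar).
\]
The $\Delta_k$ are uniformly bounded. Given the seed and $D_1,\dots,D_{k-1}$, the variable $\Delta_k$ has mean $g(\gamma^\star)=0$. Completing the square in \eqref{eq:area} gives
\begin{align*}
X_k-(\gamma^\star+\Dbar)L_k
&=\tfrac12(L_k-\gamma^\star)^2-\tfrac12(\gamma^\star)^2+L_{k-1}D_k-\Dbar L_k\\
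&=\tfrac12r_k+\Delta_k+\Dbar(L_{k-1}-L_k).
\end{align*}
Summing over $k$ proves \eqref{eq:id}.

Part (i) follows from $L_k\ge D_k$ and the definition of $r_k$. Part (ii) is the inequality $\max\{a,b\}^2\le a_+^2+b^2$, with $a=D_k-\gamma^\star$ and $b=\gamma-\gamma^\star$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:rate}}\label{pf:rate}

\begin{IEEEproof}
Put $e_k:=\gamma_k-\gamma^\star$. Since $L_k=\max\{D_k,\gamma_k\}$, completing the square gives
\[
Y_k=\tfrac12\big((D_k-\gamma_k)_+^2-\gamma_k^2\big).
\]
Hence $\E[Y_k\mid\gamma_k]=g(\gamma_k)$ and $|Y_k|\le L_\ub^2/2=\Dbar_\lb\sqrt C$. The projection in \eqref{eq:update} does not increase the distance to $\gamma^\star$, so \eqref{eq:drift} yields
\[
\E[e_{k+1}^2]\le\E[(e_k+\eta_kY_k)^2]\le(1-2\eta_k\Dbar_\lb)\,\E[e_k^2]+(\eta_k\Dbar_\lb)^2C .
\]
We now prove \eqref{eq:mse} by induction. First, $|e_1|\le L_\ub-\Dbar_\lb/2\le\sqrt C$, because $(L_\ub-\Dbar_\lb)^2\ge0$. Next, the recursion gives $\E[e_2^2]\le C/4$. For $k\ge2$, if $\E[e_k^2]\le C/k$, then
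\[
\E[e_{k+1}^2]\le\frac{C}{k+2}+\frac{C}{(k+2)^2}\le\frac{C}{k+1}.
\]

Inequality \eqref{eq:last} follows from \eqref{eq:mse} and \eqref{eq:fixed}. For \eqref{eq:regret}, Lemma~\ref{lem:id}(ii) gives $\E[r_k]\le\E[e_k^2]\le C/k$. Insert this in \eqref{eq:gap}, and use $\sum_{k\le K}1/k\le1+\ln K$ and $\E[S_{K+1}]\ge K\Dbar$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:as}}\label{pf:as}

\begin{lemma}\label{lem:squares}
Suppose that $\E[\xi_k^2]\le a/k$ and $|\xi_{k+1}-\xi_k|\le a/k$ for a constant $a$ and all $k\ge1$. Then $\xi_k\to0$ almost surely.
\end{lemma}

\begin{IEEEproof}
The sum $\sum_n\xi_{n^2}^2$ has finite mean, so $\xi_{n^2}\to0$ almost surely. For $n^2\le k<(n+1)^2$, we have $|\xi_k-\xi_{n^2}|\le2n\cdot a/n^2\to0$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:as}]
Lemma~\ref{lem:squares} applies to $e_k$, by \eqref{eq:mse} and $|e_{k+1}-e_k|\le\eta_k|Y_k|\le\sqrt C/k$. Thus $\gamma_k\to\gamma^\star$ almost surely.

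It also applies to $\xi_k=N_k/k$. Indeed, the increments $\Delta_k$ are orthogonal and bounded by a constant $b$, so $\E[\xi_k^2]\le b^2/k$ and $|\xi_{k+1}-\xi_k|=|\Delta_{k+1}-\xi_k|/(k+1)\le2b/k$.

Almost surely, then, $N_K=o(K)$ and $0\le r_k\le e_k^2\to0$. So the right side of \eqref{eq:id} is $o(K)$. Dividing by $S_{K+1}\ge K\gamma_\lb$ completes the proof.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:converse}}\label{pf:converse}

Choose the unit of time so that $B=7$. For $\theta\in[0,1]$, let
\[
\mathbb P_\theta:=\tfrac12\,\mathrm{Uni}[0,2]+\tfrac{1-\theta}2\,\mathrm{Uni}[4,6]+\tfrac\theta2\,\mathrm{Uni}[3,7].
\]
With probability $1/2$ the delay is at most $2$. Otherwise it is at least $3$, with conditional mean $5$ and variance $1/3+\theta$. So $\Dbar=3$, and for $\gamma\in[2,3]$,
\[
4g(\gamma)=(5-\gamma)^2+\tfrac13+\theta-2\gamma^2=\theta-\psi(\gamma),
\qquad\psi(\gamma):=\gamma^2+10\gamma-\tfrac{76}3 .
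\]
Since $\psi(2)<0$ and $\psi(3)>1$, the optimal threshold $\gamma^\star_\theta$ for $\mathbb P_\theta$ satisfies
\begin{equation}\label{eq:psi}
2<\gamma^\star_\theta<3,\qquad\psi(\gamma^\star_\theta)=\theta .
\end{equation}
In particular, the waiting probability is $1/2$, and $\mathbb P_\theta\in\mathcal P_w(\delta)$.

In the rest of this appendix, $\Theta$ is uniform on $[0,1]$, and the delays are i.i.d.\ with distribution $\mathbb P_\Theta$ given $\Theta$. Expectations include the average over $\Theta$.

\subsection{Proof of \eqref{eq:conv1}}
\begin{IEEEproof}
We show that, for $k\ge0$, every randomized estimator $\hat\gamma$ based on $D_1,\dots,D_k$ satisfies
\begin{equation}\label{eq:bayes}
\E\big[(\hat\gamma-\gamma^\star_\Theta)^2\big]\ge\frac1{1536\,(k+2)} .
\end{equation}
This implies \eqref{eq:conv1}, since a supremum is at least an average.

Put $\hat\theta:=\psi([\hat\gamma]_2^3)$. By \eqref{eq:psi} and $|\psi'|\le16$ on $[2,3]$, we have $|\hat\theta-\Theta|\le16\,|\hat\gamma-\gamma^\star_\Theta|$.

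Because $\mathbb P_\theta=(1-\theta)\mathbb P_0+\theta\,\mathbb P_1$, we may generate each $D_i$ by tossing a coin $Z_i\in\{0,1\}$ with bias $\Theta$ and then sampling from $\mathbb P_{Z_i}$. Thus $\hat\theta$ is a function of $Z_1,\dots,Z_k$ and independent randomness. Given these, $\Theta$ has density proportional to $\theta^H(1-\theta)^{k-H}$, where $H=\sum_{i\le k}Z_i$. Its conditional mean is therefore $(H+1)/(k+2)$, which is Laplace's rule of succession. The conditional mean minimizes the mean square error, so
\[
\E\big[(\hat\theta-\Theta)^2\big]\ge\E\Big[\Big(\frac{H+1}{k+2}-\Theta\Big)^2\Big]
=\int_0^1\frac{k\theta(1-\theta)+(1-2\theta)^2}{(k+2)^2}\,\mathrm{d}\theta=\frac1{6(k+2)} .
\]
Dividing by $16^2$ gives \eqref{eq:bayes}.
\end{IEEEproof}

\subsection{Proof of \eqref{eq:conv2}}
\begin{IEEEproof}
Fix $\pi\in\Pi$ and $k\ge1$. The event $\{D_k\le2\}$ has probability $1/2$ and is independent of $\Theta$, the seed and $D_1,\dots,D_{k-1}$. Conditioned on this event, $D_k$ is uniform on $[0,2]$ and independent of all of them. Under this conditioning, $L_k$ is therefore a randomized estimator based on $D_1,\dots,D_{k-1}$, and \eqref{eq:bayes} applies to it.

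By Lemma~\ref{lem:id}(i) and \eqref{eq:psi}, $r_k=(L_k-\gamma^\star_\Theta)^2$ on this event, and $r_k\ge0$ elsewhere. Hence
\[
\E[r_k]\ge\frac1{3072\,(k+1)},
\qquad\text{and so}\qquad
\frac12\sum_{k=1}^K\E[r_k]\ge\frac{\ln(K/2)}{6144}.
\]
For each $K$, the last inequality must also hold under $\mathbb P_\theta$ for at least one fixed $\theta$. For that $\theta$, use \eqref{eq:gap} with $\Dbar=3$, $L_K\le7+W_\ub$ and $\E[S_{K+1}]\le K(3+W_\ub)$. This gives
\[
\tilde A_K-\overline A_{\pi^\star_{\mathbb P_\theta}}\ge\frac{\ln(K/2)/6144-3(7+W_\ub)}{K\,(3+W_\ub)}
\]
as soon as the numerator is positive. The right side does not depend on $\pi$ and is of order $\ln K/K$, which proves \eqref{eq:conv2}.
\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:freq}}\label{pf:freq}

\begin{IEEEproof}
By \eqref{eq:wait}, $L_k\ge U_k/V$. If $U_k\ge V/\fmax$, then $L_k\ge1/\fmax$, and \eqref{eq:debt} gives $U_{k+1}\le U_k$. Otherwise $U_{k+1}\le U_k+1/\fmax\le(V+1)/\fmax$. Since $U_1=0$, we have $U_k\le(V+1)/\fmax$ for all $k$. Summing $L_k\ge1/\fmax+U_k-U_{k+1}$ over $k\le K$ gives $S_{K+1}\ge(K-V-1)/\fmax$.
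\end{IEEEproof}

\end{document}
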